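# A short proof of the Gozlan–Roberto–Samson characterization of transport-entropy inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozlan, Roberto and Samson proved that a transport-entropy inequality on a metric space is equivalent to a $(\tau)$-log-Sobolev inequality. We give a short proof based on comparing two chords of a convex function of one real variable. It needs no tensorization, no Hamilton–Jacobi equation and no differential inequality. It works on every complete separable metric space and loses nothing in the constants.

## 1. Statement and background

Let $\mu$ be a Borel probability measure on a complete separable metric space $(X,d)$. Let $\alpha:[0,\infty)\to[0,\infty)$ be convex and increasing, with $\alpha(0)=\alpha'(0)=0$. Assume the $\Delta_2$-condition $\sup_{t>0}\alpha(2t)/\alpha(t)<\infty$. Put
$$
p=\sup_{t>0}\frac{t\,\alpha'_+(t)}{\alpha(t)},\qquad m=p-1,\qquad K=\frac{p^p}{m^m}-p .
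$$
We check below that $1<p<\infty$, so $K>0$.

Write $\nu(f)=\int f\,d\nu$. Let $H(\nu)=\nu(\log\frac{d\nu}{d\mu})$ be the relative entropy, with $H(\nu)=\infty$ if $\nu\not\ll\mu$. Let $\mathcal T_\alpha(\nu,\mu)$ be the infimum of $\int\alpha(d(x,y))\,d\pi$ over all couplings $\pi$ of $\nu$ and $\mu$. The *transport-entropy inequality* $\mathbf T_\alpha(C)$ states that
$$
\mathcal T_\alpha(\nu,\mu)\le C\,H(\nu)\qquad\text{for all probability measures }\nu .
$$

Given $\lambda>0$ and a bounded Borel function $f$, set
$$
c(x,y)=\lambda\,\alpha(d(x,y)),\qquad Qf(x)=\inf_{z}\{f(z)+c(x,z)\},\qquad d\mu_f=\frac{e^f\,d\mu}{\mu(e^f)} .
$$
The inequality $(\tau)\text{-}\mathbf{LSI}_\alpha(\lambda,A)$, where $A>0$, states that $\operatorname{Ent}_\mu(e^f)\le A\int(f-Qf)e^f\,d\mu$ for all bounded locally Lipschitz $f$. Here $\operatorname{Ent}_\mu(e^f)=\mu(e^f)H(\mu_f)$, so it reads
$$
H(\mu_f)\le A\,\mu_f(f-Qf). \tag{1}
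$$

**Theorem.**

1. *$\mathbf T_\alpha(C)$ implies $(\tau)\text{-}\mathbf{LSI}_\alpha\big(\lambda,\frac1{1-\lambda C}\big)$ for every $\lambda\in(0,1/C)$.*
2. *$(\tau)\text{-}\mathbf{LSI}_\alpha(\lambda,A)$ implies $\mathbf T_\alpha(C)$ with $C=\lambda^{-1}(p+KA)^{p-1}$.*

This contains the main theorem of Gozlan, Roberto and Samson [7, Theorem 1.8]. That theorem also assumes that closed balls are compact, and its constant in part 2 is
$$
\lambda^{-1}\kappa_p\max(A,1)^{p-1},\qquad \kappa_p=\frac{p^{p(p-1)}}{(p-1)^{(p-1)^2}}=(p+K)^{p-1}.
$$
Our constant is the same when $A=1$ and smaller otherwise. For $p=2$ it is $2(1+A)/\lambda$ instead of $4\max(A,1)/\lambda$.

### Earlier proofs

Part 1 is easy, and its proof goes back to [9, 6]. The content is part 2. To my knowledge, it has been proved by two methods.

* **Tensorization** [7]. Inequality (1) is tensorized, and Herbst's differential inequality is solved on $X^n$. The first proof in [7] then removes a sup-norm error by truncation and tail integration, and returns to $X$ by the law of large numbers. The second uses a change of metric and Gozlan's characterization of transport inequalities by dimension-free concentration [5].

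* **Hamilton–Jacobi equations**, following Bobkov, Gentil and Ledoux [2]. Inequality (1) is first converted into a gradient inequality for semiconvex or $c$-convex functions. One then differentiates an exponential moment along the sup-convolution semigroup. This is done in [6] on $\mathbb R^k$, for $\alpha'$ concave. It is done in [8] on metric spaces with compact balls, for power costs with $p\ge2$, using $c$-subdifferentials and a theorem on the one-sided time derivatives of sup-convolutions. Both papers assume (1) for a whole range of $\lambda$. The authors of [8] note that general $\alpha$ and noncompact balls could be treated with further work.

The related Otto–Villani theorem starts from a gradient log-Sobolev inequality. On metric spaces it also has proofs by gradient flows [4] and by minimization over measures [3].

### What is new

The contribution is the proof of part 2. As in [2, 6, 8], we compare exponential moments of sup-convolutions. The new observation is that no derivative of these moments is needed.

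For a sup-convolution, the right side of (1) is bounded by a finite difference in the convolution parameter. Sup-convolutions are convex in that parameter, so this difference is controlled by a finite difference in the opposite direction. The Gibbs variational formula turns the result directly into a comparison of two exponential moments, which we iterate.

The elementary estimates (4) and (7) below are variants of [7, Lemmas 4.7 and 4.2], and are proved here. The use of a recursion for exponential moments is in the spirit of Aida and Stroock's argument for the Poincaré inequality [1].

## 2. Preliminaries

We use two textbook facts, both of which also underlie the earlier proofs.

**The Gibbs formula.** For bounded Borel $f$ and $a>0$,
$$
L_a(f):=a\log\mu(e^{f/a})=\max_\nu\{\nu(f)-aH(\nu)\}, \tag{2}
$$
and the maximum is attained at $\nu=\mu_{f/a}$. Clearly $L_a(f)$ is nondecreasing in $f$, and $L_a(f)\to\mu(f)$ as $a\to\infty$.

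**Kantorovich duality** [10, Theorem 5.10(i)]. Since $c$ is continuous and nonnegative,
$$
\lambda\,\mathcal T_\alpha(\nu,\mu)=\sup\{\nu(g)-\mu(h)\}, \tag{3}
$$
where the supremum is over bounded continuous $g,h$ such that $g(y)-h(x)\le c(x,y)$ for all $x,y$.

**The cost.** Convexity gives $t\alpha'_+(t)\le\alpha(2t)$, so $p<\infty$. Integrating $(\log\alpha)'\le p/t$ gives $\alpha(Nt)\le N^p\alpha(t)$ for $N\ge1$. Thus $p>1$, since otherwise $\alpha(1)\le N\alpha(1/N)\to0$. For $0<\theta<1$ we get
$$
\alpha(s+t)\le\theta\,\alpha\Big(\frac s\theta\Big)+(1-\theta)\,\alpha\Big(\frac t{1-\theta}\Big)\le\theta^{-m}\alpha(s)+(1-\theta)^{-m}\alpha(t).
$$
Taking $\theta=1/N$ with $N>1$, the triangle inequality yields
$$
c(z,y)\le N^m c(x,z)+(1+\varepsilon_N)\,c(x,y),\qquad \varepsilon_N:=(1-1/N)^{-m}-1. \tag{4}
$$
On $[0,1/p]$, the convex function $(1-\theta)^{-m}-1$ lies below its chord, which is $K\theta$. Hence
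$$
\varepsilon_N\le K/N\qquad\text{for }N\ge p. \tag{5}
$$

**Sup-convolutions.** For a bounded continuous $g$ and $\ell>0$, put
$$
u_\ell(x)=\sup_y\{g(y)-\ell\,c(x,y)\}.
$$
Then $g\le u_\ell\le\sup g$. As a supremum of nonincreasing affine functions, $\ell\mapsto u_\ell(x)$ is **convex and nonincreasing**.

Each $u_\ell$ is Lipschitz. Indeed, let $M=\sup g-\inf g$. Replacing $\ell c$ by $\min(\ell c,M)$ does not change the supremum, because the altered terms are at most $g(x)$ both before and after the change. The truncated cost is a Lipschitz function of $d(x,y)$. The same argument shows that $Qf$ is bounded and Lipschitz whenever $f$ is bounded.

## 3. Proof of the theorem

### Part 1

Let $\nu=\mu_f$. Jensen's inequality gives $H(\nu)=\nu(f)-\log\mu(e^f)\le\nu(f)-\mu(f)$. Since $Qf(y)-f(x)\le c(x,y)$, we also have $\nu(Qf)-\mu(f)\le\lambda\mathcal T_\alpha(\nu,\mu)\le\lambda CH(\nu)$. Therefore
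$$
H(\nu)\le\nu(f-Qf)+\lambda C\,H(\nu).
$$
As $H(\nu)$ is finite, this is (1) with $A=1/(1-\lambda C)$. $\square$

### Part 2

Assume (1). Fix a bounded continuous $g$, and let $u_\ell$ be its sup-convolutions.

**Lemma.** *Let $N>1$, $0<k<\ell$, $a=\ell N^m$ and $b>a$. If*
$$
\ell-k\ \ge\ A\,\varepsilon_N N^{-m}\,(b-a), \tag{6}
$$
*then $L_a(u_\ell)\le L_b(u_k)$.*

*Proof.* Put $\delta=\ell\varepsilon_N$. By (4), for all $x,y,z$,
$$
u_\ell(z)+a\,c(x,z)\ \ge\ g(y)-\ell\,c(z,y)+\ell N^mc(x,z)\ \ge\ g(y)-(\ell+\delta)\,c(x,y).
$$
Taking the supremum over $y$ and the infimum over $z$ gives
$$
Q(u_\ell/a)\ge u_{\ell+\delta}/a. \tag{7}
$$

Let $\nu=\mu_{u_\ell/a}$. With this measure held fixed, the function $\phi(s)=\nu(u_s)$ is convex and nonincreasing. Apply (1) to $u_\ell/a$, use (7), and compare the chords of $\phi$ over $[\ell,\ell+\delta]$ and $[k,\ell]$:
$$
H(\nu)\ \le\ \frac Aa\big(\phi(\ell)-\phi(\ell+\delta)\big)\ \le\ \frac{A\delta}{a}\cdot\frac{\phi(k)-\phi(\ell)}{\ell-k}\ \le\ \frac{\phi(k)-\phi(\ell)}{b-a}.
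$$
The last step is (6), because $\delta/a=\varepsilon_NN^{-m}$. By (2),
$$
L_a(u_\ell)=\phi(\ell)-aH(\nu)\ \le\ \phi(k)-bH(\nu)\ \le\ L_b(u_k).\qquad\square
$$

Now fix $q>1$ and set
$$
\beta=KAq^p,\qquad a(N)=(N+\beta)^m,\qquad \ell(N)=(1+\beta/N)^m .
$$
These functions satisfy $a(N)=\ell(N)N^m$ and $-\ell'(N)=\beta N^{-p}a'(N)$. Integrating the second identity over $[N,qN]$ gives
$$
\ell(N)-\ell(qN)\ \ge\ KA\,N^{-p}\big(a(qN)-a(N)\big).
$$
By (5), condition (6) therefore holds with $k=\ell(qN)$ and $b=a(qN)$ whenever $N\ge p$. Apply the lemma successively at $N=p,qp,q^2p,\dots$ Since $g\le u_{\ell(N)}\le u_1$, we obtain
$$
L_{a(p)}(g)\ \le\ L_{a(p)}(u_{\ell(p)})\ \le\ L_{a(q^np)}(u_{\ell(q^np)})\ \le\ L_{a(q^np)}(u_1)\ \xrightarrow[n\to\infty]{}\ \mu(u_1). \tag{8}
$$

If $(g,h)$ is admissible in (3), then $u_1\le h$. So (2) and (8) give $\nu(g)-\mu(h)\le a(p)H(\nu)$ for every probability measure $\nu$. By (3),
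$$
\lambda\,\mathcal T_\alpha(\nu,\mu)\le(p+KAq^p)^m\,H(\nu).
$$
Letting $q\downarrow1$ completes the proof. $\square$

## 4. Two complements

Neither of these is needed for the theorem.

### The integral constant

Before estimating it by $\kappa_p\max(A,1)^{p-1}/\lambda$, the proof in [7, §4.1] obtains the sharper constant $e^I/\lambda$, where
$$
I=\int_0^1\frac{w(s)}{1+w(s)}\,\frac{ds}s,\qquad w(s)=A\big((1-s^{1/m})^{-m}-1\big).
$$
The lemma gives this constant too, if the steps are chosen with equality in (6). Fix $q>1$, and for $n\ge1$ put
$$
w_n=w(q^{-n}),\qquad \ell_n=\prod_{j\ge n}\frac{1+qw_j}{1+w_j},\qquad a_n=q^n\ell_n .
$$
The product converges because $w_j=O(q^{-j/m})$. We have $\ell_n>\ell_{n+1}>1$, $a_n\to\infty$, and
$$
\ell_n-\ell_{n+1}=w_n\,q^{-n}(a_{n+1}-a_n).
$$
This is (6) with $N=q^{n/m}$. Arguing as in (8), we get $\mathbf T_\alpha(q\ell_1/\lambda)$. Since $w$ is increasing,
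$$
\log\ell_1\le(q-1)\sum_{n\ge1}\frac{w_n}{1+w_n}\le\frac{q-1}{\log q}\,I .
$$
Letting $q\downarrow1$ gives $\mathbf T_\alpha(e^I/\lambda)$.

### Bounded perturbations

The main application, [7, Theorem 1.9], follows by the Holley–Stroock argument used there.

**Corollary.** *Suppose that $\mu$ satisfies $\mathbf T_\alpha(C)$. Let $V$ be a bounded Borel function and let $\omega=\sup V-\inf V$. Then $\mu_V$ satisfies $\mathbf T_\alpha(\widetilde C)$ with*
$$
\widetilde C=p^p\Big(1+\frac{Ke^{\omega}}m\Big)^m C\ \le\ \frac{p^{p^2}}{m^{pm}}\,e^{m\omega}\,C .
$$

*Proof.* By part 1, $\mu$ satisfies $(\tau)\text{-}\mathbf{LSI}_\alpha(\lambda,p/m)$ with $\lambda=1/(pC)$. In the formula
$$
\operatorname{Ent}_\mu(F)=\inf_{t>0}\int\big(F\log(F/t)-F+t\big)\,d\mu
$$
the integrand is nonnegative, and so is $(f-Qf)e^f$. Bounding $d\mu_V/d\mu$ above and below therefore shows that $\mu_V$ satisfies $(\tau)\text{-}\mathbf{LSI}_\alpha(\lambda,e^\omega p/m)$. Part 2 gives $\widetilde C$. The upper bound on $\widetilde C$ follows from $m+Ke^\omega\le(p+K)e^\omega$. $\square$
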